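\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}_{0}}
\newcommand{\jk}{\langle k\rangle}

\begin{document}
\title[The critical exponent of the lattice Lane-Emden equation]
{The critical exponent of the Lane-Emden equation on high-dimensional
lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
\Delta u+u^{q-1}=0\quad\text{in }\Z^{N}
\]
for $q$ between the Serrin exponent $2+\frac{2}{N-2}$ and the Sobolev
exponent $2+\frac{4}{N-2}$. We show that in high dimensions there is a
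third critical exponent $2+\frac{\kappa_{*}+o(1)}{N}$: positive
symmetric decreasing solutions exist above it and do not exist below it.
The constant $\kappa_{*}$ is given by a variational formula on $\Z$, and
$2.1\le\kappa_{*}\le\frac{10}{3}$. For $2<q\le2+\frac{2.1}{N}$ we exclude
all positive solutions. The proofs rest on a comparison principle for a
logarithmic heat flow with variable diffusivity.
\end{abstract}

\maketitle

\section{Introduction}

For $N\ge3$ and $q>2$, the classical Lane-Emden equation
$\Delta u+u^{q-1}=0$ has a positive solution in $\mathbb{R}^{N}$ if and
only if $q\ge2^{*}=\frac{2N}{N-2}$. For radial solutions this follows
from an ordinary differential equation. In general, the nonexistence for
$q<2^{*}$ is the theorem of Gidas and Spruck \cite{GS}. Both arguments
depend on the scale invariance of $\mathbb{R}^{N}$.

On the lattice graph $\Z^{N}$ the equation reads
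\begin{equation}\label{LE}
\Delta u+u^{q-1}=0,\qquad\Delta u(x)=\sum_{y\sim x}(u(y)-u(x)).
\end{equation}
Hua and Li \cite{HL} found positive solutions for $q>2^{*}$ as extremal
functions of the discrete Sobolev inequality. They conjectured existence
for $q=2^{*}$ and nonexistence for $q<2^{*}$. Gu, Huang and Sun
\cite{GHS} proved nonexistence up to the Serrin exponent
$q_{S}=2+\frac{2}{N-2}$, see also \cite{CHZ}, and He and Ji \cite{HJ}
proved existence for $q=2^{*}$. Garay and Novoa \cite{GN} disproved the
second conjecture by perturbing a very wide Aubin-Talenti bubble: for
every $N\ge3$ there is $\e_{N}>0$ such that positive solutions exist for
$2^{*}-\e_{N}\le q<2^{*}$. They also showed that nonexistence persists
slightly beyond $q_{S}$. Guan \cite{Gu} made this quantitative, up to
$q=2+\frac{2+c_{\infty}+o(1)}{N}$ with an explicit $c_{\infty}<0.01$.

These results concern the two ends of the interval $(q_{S},2^{*})$, and
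the classification of the remaining exponents is posed as an open problem
in \cite{GN}. In this paper we locate the transition as $N\to\infty$ in
the lattice counterpart of the radial class. A function $u$ is called
\emph{symmetric decreasing} if $u(y)\ge u(x)$ whenever
$|y_{j}|\le|x_{j}|$ for all $j$.

The answer is expressed by a problem on $\Z$. For a bounded measurable
function $a\ge0$ on $[0,L]$, let $\psi_{\tau}$ solve
$\partial_{\tau}\psi=a(\tau)\Delta\psi+\psi\log\psi$ on $\Z$, starting
from the indicator function $\one$ of the origin. Set
$\mathcal{P}(a)=e^{-L}\log\psi_{L}(0)$. We say that a constant $A>0$ is
\emph{$\kappa$-stable} if
\begin{equation}\label{stable}
\mathcal{P}(A)-\mathcal{P}(a)\ge\frac{1}{\kappa}\int_{0}^{L}e^{-\tau}
\log\frac{a(\tau)}{A}\,d\tau\qquad\text{for all }L>0\text{ and }a\ge A,
\end{equation}
and we define
\[
\kappa_{*}\coloneqq\inf\{\kappa>0:\text{some }A>0\text{ is }
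\kappa\text{-stable}\}.
\]
The main result is the following.

\begin{thm}\label{main}
We have $2.1\le\kappa_{*}\le\frac{10}{3}$. For every $\eta>0$ there is
$N_{0}$ such that the following hold for $N\ge N_{0}$ and $2<q\le2^{*}$.

(i) If $q\le2+\frac{\kappa_{*}-\eta}{N}$, then \eqref{LE} has no positive
symmetric decreasing solution.

(ii) If $q\ge2+\frac{\kappa_{*}+\eta}{N}$, then \eqref{LE} has a positive
symmetric decreasing solution in $\ell^{2}(\Z^{N})$.
\end{thm}

\begin{rem*}
(1) No decay is assumed in (i), while the solutions in (ii) have finite
energy.

(2) Since $N(q_{S}-2)\to2$ and $N(2^{*}-2)\to4$, the transition stays away
from both classical exponents. Asymptotically, the Liouville conjecture of
\cite{HL} fails on at least the upper third of $(q_{S},2^{*})$.
\end{rem*}

Without symmetry we have the following result.

\begin{thm}\label{liouville}
For $N\ge3$ and $2<q\le2+\frac{2.1}{N}$, equation \eqref{LE} has no
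positive solution.
\end{thm}

Theorem \ref{main} also makes the interval of \cite{GN} uniform in the
dimension.

\begin{cor}\label{uniform}
There is an absolute constant $c>0$ such that \eqref{LE} has a positive
solution for all $N\ge3$ and $q\ge2^{*}-\frac{c}{N}$.
\end{cor}

\begin{rem*}
Two questions are not settled here. We expect Theorem \ref{main}(i) to
hold for all positive solutions, but we prove this only in the range of
Theorem \ref{liouville}. We also do not prove that the transition occurs
at a single exponent for a fixed $N$.
\end{rem*}

The idea of the proof is as follows. A power nonlinearity is the supremum
of a one-parameter family of logarithmic ones. If the parameter depends on
time, we get a family of logarithmic heat flows, and these act on product
functions one coordinate at a time. When $q-2$ is of order $1/N$, the best
of these flows reproduces a solution up to a factor $e^{o(N)}$, see Lemma
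\ref{track}. The key step is Lemma \ref{compare}, which says that extra
diffusion does most harm to the most concentrated function. It replaces
the missing scaling, and it is used for both parts of Theorem \ref{main}.
The solutions are obtained from an obstacle problem in which the obstacle
is never touched.

Several ingredients have antecedents. The functional $\mathcal{P}$ is a
lattice analogue of the Parisi functional of spin glass theory, where
monotonicity arguments for even functions appear in \cite{P,AC}. Lemma
\ref{LY} adapts the discrete Li-Yau estimate of \cite{DKZ}. The regular
profiles of Section 3 are modelled on the class of \cite{EMN}, and the
stationary equation of Section 4 was studied in \cite{GH}.

The paper is organized as follows. Section 2 introduces the flows and
contains the proof of Theorem \ref{liouville}. Section 3 is devoted to the
comparison principle and Section 4 to the problem on $\Z$. The two parts
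of Theorem \ref{main} are proved in Sections 5 and 6.

\section{Preliminary}

Put $\e=q-2$ and $U=\e^{1/\e}u$. Then \eqref{LE} becomes
\begin{equation}\label{U}
\Delta U+\e^{-1}U^{1+\e}=0.
\end{equation}
A positive solution satisfies $U^{\e}\le2N\e$, and $U(y)\le2NU(x)$ for
$y\sim x$. A subsolution (resp.\ supersolution) is a bounded non-negative
function for which the left side of \eqref{U} is $\ge0$ (resp.\ $\le0$).
We write $P_{t}=e^{t\Delta}$, $\E(v)=-\langle v,\Delta v\rangle$,
$\jk=1+|k|$ and $\psi^{\otimes}(x)=\prod_{j}\psi(x_{j})$.

A \emph{control} is a bounded measurable function $a\ge0$ on an interval
$I=[\tau_{0},\tau_{1}]$. For bounded $v\ge0$, let $S^{a}v$ be the value at
time $\tau_{1}$ of the solution of
\begin{equation}\label{flow}
\partial_{\tau}v=a(\tau)\Delta v+v\log v
\end{equation}
which starts from $v$ at time $\tau_{0}$. If $\inf v>0$, this is an
ordinary differential equation in $\ell^{\infty}$. The derivative of
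$y\log y$ is bounded above on bounded sets. Hence the comparison principle
holds, and solutions depend Lipschitz continuously in $\ell^{\infty}$ on
the data and on a forcing term. This extends $S^{a}$ to all bounded
$v\ge0$.

Let $K=e^{|I|}$, and divide $I$ into $n$ equal intervals $I_{i}$. By the
Lie-Trotter formula,
\begin{equation}\label{trotter}
S^{a}v=\lim_{n\to\infty}v_{n},\quad\text{where}\quad v_{0}=v,\quad
v_{i}=P_{t_{i}}(v_{i-1}^{r}),\quad r=K^{1/n},\quad t_{i}=\int_{I_{i}}a.
\end{equation}
The convergence is uniform for bounded $a$, so $S^{a}v$ is
$w^{*}$-continuous in $a$.

If $\inf a>0$, we define
\[
Z^{a}v=\exp\Big(\frac1\e\int_{I}e^{\tau_{1}-\tau}(1+\log a)\,d\tau\Big)
S^{a}v.
\]
This amounts to adding $\e^{-1}(1+\log a)v$ to the right side of
\eqref{flow}. \emph{For functions on $\Z$, we define $Z^{a}$ with a
parameter $\kappa$ in place of $\e$.} We put
\[
F_{v}(a)=e^{-\tau_{1}}\log S^{a}v(0),\qquad
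J_{v}(a)=e^{-\tau_{1}}\log Z^{a}v(0).
\]
Thus \eqref{stable} says that $J_{\one}(a)\le J_{\one}(A)$ for $a\ge A$.
On controls with fixed positive bounds, $J_{v}$ is $w^{*}$-upper
semicontinuous.

\begin{fact*}
(a) $S^{a}$ preserves order, $S^{a}(cv)=c^{K}S^{a}v$, and
$S^{a}(\psi^{\otimes})=(S^{a}\psi)^{\otimes}$.

(b) $(S^{a}(v+w))^{1/K}\le(S^{a}v)^{1/K}+(S^{a}w)^{1/K}$, and likewise for
$Z^{a}$.

(c) $(P_{t}v)^{K}\le S^{a}v\le P_{t}(v^{K})$, where $t=\int_{I}a$.

(d) If $B$ is a supersolution of \eqref{U}, then $Z^{a}B\le B$.
\end{fact*}

Here (a)--(c) follow from \eqref{trotter} and the inequalities of
Minkowski and Jensen, and (d) follows from $1+\log(av^{\e})\le av^{\e}$.

Let $\Delta_{j}$ be the second difference in the direction $e_{j}$. For
bounded $v>0$ set
\[
d(v)=\sup_{x,j}\,(-\Delta_{j}\log v(x))\ge0,\qquad
\Gamma(d)=8e^{-d/2}\sinh^{2}\frac d2.
\]
Note that $\Gamma(d)\ge\max\{d^{2}/2,\,2d^{2}e^{-d/2}\}$.

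\begin{lem}\label{LY}
(i) A positive solution $U$ of \eqref{U} satisfies
$\Gamma(d(U))\le d(U)\sup U^{\e}$.

(ii) Along \eqref{flow} we have $d(v_{\tau})\le D(\tau)$, where $D$ is any
solution of $D'=D-a\Gamma(D)$ with $D(\tau_{0})\ge d(v)$. For all bounded
$v\ge0$ with $v\not\equiv0$, and $a\not\equiv0$, we have
$1/d(S^{a}v)\ge\frac12\int_{I}e^{\tau-\tau_{1}}a\,d\tau$.
\end{lem}

\begin{proof}
Suppose that $d=d(v)$ is attained at $(x,j)$. Let $r_{e}=v(\cdot+e)/v$ for
$e\sim0$. By convexity,
$\Delta_{j}r_{e}(x)\ge r_{e}(x)\Delta_{j}\log r_{e}(x)\ge0$. For
$e=\pm e_{j}$ we have $r_{e}(x-e)=e^{d}r_{e}(x)$ and
$r_{e}(x+e)\ge e^{-d}r_{e}(x)$, and moreover
$r_{e_{j}}(x)+r_{-e_{j}}(x)\ge2e^{-d/2}$. Hence
\[
\Delta_{j}(\Delta v/v)(x)\ge2e^{-d/2}(e^{d}+e^{-d}-2)=\Gamma(d).
\]
If the supremum is not attained but the ratios $r_{e}$ are bounded, the
same holds in the limit along a maximizing sequence.

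Part (i) follows, because
$\e^{-1}\Delta_{j}U^{\e}\ge U^{\e}\Delta_{j}\log U$. If $\inf v>0$, we
obtain $d'\le d-a\Gamma(d)$ a.e.\ along \eqref{flow}, which gives (ii).
In general we approximate $v$ by $v+c$, $c\downarrow0$. We have
$d(v+c)\le d(v)$ by the Cauchy-Schwarz inequality.
\end{proof}

Since $\Delta v/v\ge-2N(1-e^{-d(v)/2})$, the quantity
$y=(Z^{a}v(x))^{\e}$ satisfies, as a function of the final time,
\begin{equation}\label{growth}
(\log y)'\ge1+\log(ay)-2N\e\,a\,(1-e^{-D/2}).
\end{equation}

\begin{cor}\label{harnack}
Let $U$ be a positive solution of \eqref{U} with $N\e\le4$. For every
control $a$ on $[-T,0]$ with $\inf a>0$, we have
$(Z^{a}U)^{\e}\int_{-T}^{0}e^{\tau}a\,d\tau\le e^{7}$.
\end{cor}

\begin{proof}
Denote the integral by $A$. Then $d(Z^{a}U)\le2/A$, and this bound
persists if we continue the flow with the constant control $A$. By
\eqref{growth}, $(\log Ay)'\ge\log(Ay)-7$ for $\tau\ge0$. Fact (d) shows
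that $y$ is bounded, so $Ay(0)\le e^{7}$.
\end{proof}

The next lemma is a converse of Fact (d) in high dimensions.

\begin{lem}\label{track}
Fix $T,C_{0}\ge1$, and let $N\to\infty$ with $1\le N\e\le5$. Let $U$ be a
subsolution of \eqref{U}, $\Lambda=\sup U^{\e}$, and
$U(x)^{\e}\ge\Lambda/C_{0}>0$. Then there is a step function $a$ on an
interval $[-T',0]$, $T\le T'\le T+1$, with steps of length $o(1)$, such
that
\begin{equation}\label{reg}
\Lambda^{-1}\le a(\tau)\le e^{-2\tau}U(x)^{-\e},\qquad
a(\tau')\le e^{2(\tau-\tau')+o(1)}a(\tau)\quad(\tau'\le\tau),
\end{equation}
and, for the left endpoint $\tau$ of every step,
\begin{equation}\label{tracking}
U(x)\le e^{o(N)}Z^{a|_{[\tau,0]}}U(x).
\end{equation}
\end{lem}

\begin{proof}
Let $t=N^{-1/2}/\Lambda$ and $\Theta_{s}(y)=y(1-sy^{\e})^{-1/\e}$ for
$s\le t$. Since $\Theta_{s}$ is convex,
\[
\partial_{s}\Theta_{s}(U)=\e^{-1}U^{1+\e}\Theta_{s}'(U)\ge
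-\Theta_{s}'(U)\Delta U\ge-\Delta\Theta_{s}(U).
\]
So $P_{s}\Theta_{s}(U)$ is nondecreasing in $s$, and
$U\le P_{t}\Theta_{t}(U)$.

Consider the levels $A\in\{\Lambda^{-1}+it:i=0,1,\dots\}$ with
$A\le e^{2T+4}C_{0}/\Lambda$. There are $O(\sqrt N)$ of them. Let $U_{A}$
be equal to $U$ where $A\le U^{-\e}<A+t$, and to $0$ elsewhere. With
$s=t/A\le N^{-1/2}$, put
\[
\Xi_{A}(y)=y\,(eAy^{\e})^{(e^{s}-1)/\e}.
\]
By Fact (c), $\Xi_{A}P_{t}\le Z^{A}$ on an interval of length $s$. We also
have
\[
e^{s(1-s)/\e}U_{A}\le\Xi_{A}(U_{A})\le e^{2s/\e}U_{A},\qquad
\Theta_{t}(U_{A})\le e^{s(1+s)/\e}U_{A}\le e^{2}\,\Xi_{A}(U_{A}).
\]
Where $U^{-\e}\ge A+3t$, we have
$\Theta_{t}(U)\le(A+2t)^{-1/\e}\le\frac12(A+t)^{-1/\e}$. Therefore
\[
U_{A}\le2e^{2}\sum_{A'\le A+2t}P_{t}\,\Xi_{A'}(U_{A'}).
\]
Start from $U(x)\le\Xi_{A_{0}}(U_{A_{0}})(x)$, where $A_{0}$ is the level
of $x$, and insert this inequality repeatedly. By Fact (b), each time we
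may keep a single term at the cost of a factor $N^{O(1)}$. We get levels
$A_{i+1}\le A_{i}+2t$ with
\[
U(x)\le N^{O(n)}\,\Xi_{A_{0}}P_{t}\,\Xi_{A_{1}}\cdots P_{t}\,\Xi_{A_{n}}
(U_{A_{n}})(x).
\]
Going backwards from $\tau=0$, let $a=A_{i}$ on consecutive intervals of
length $t/A_{i}$. Since $A_{i+1}\le A_{i}e^{2t/A_{i}}$, we have
\eqref{reg}, and the total length reaches $T$ after $O(\sqrt N)$ steps.
This gives \eqref{tracking}.
\end{proof}

We can now prove Theorem \ref{liouville}.

\begin{proof}[Proof of Theorem \ref{liouville}]
Let $\kappa=2.1\ge N\e$, and suppose that $U$ is a positive solution. It
is strictly superharmonic, so $\rho_{0}=e^{-d(U)/2}\in(0,1)$. Set
\[
G(\rho)=\Big(\frac{1+\rho}{1-\rho}\Big)^{1/2}e^{-1/(1+\rho)}.
\]
We use $\log\frac1\rho\le\frac{1-\rho}{\sqrt\rho}$ and
$e^{-2/(1+\rho)}\ge e^{-2}\frac{1+3\rho}{1+\rho}$. By Lemma \ref{LY}(i),
\[
G(\rho_{0})^{2}\sup U^{\e}\ge
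\frac{G(\rho_{0})^{2}(1-\rho_{0}^{2})^{2}}{\rho_{0}\log(1/\rho_{0})}
\ge\frac{1+5\rho_{0}}{e^{2}\sqrt{\rho_{0}}}\ge\frac{2\sqrt5}{e^{2}}>0.6.
\]
Choose $x$ such that $y_{0}=U(x)^{\e}$ satisfies
$y_{0}G(\rho_{0})^{2}>0.6$. Let $c=e^{0.65\kappa}$, and solve
\[
\rho'=a(1-\rho^{2})^{2}+\rho\log\rho,\quad
(\log y)'=1+\log(ay)-2\kappa a(1-\rho),\quad a=c/y,
\]
starting from $(\rho_{0},y_{0})$. The first equation is that of Lemma
\ref{LY}(ii) with $\rho=e^{-D/2}$. By \eqref{growth} and Fact (d), we have
$y\le U(x)^{\e}$. Moreover,
\[
(\log G(\rho))'=2a(1-\rho)-\theta,\qquad
0\le\theta=\frac{2\rho\log(1/\rho)}{(1-\rho)(1+\rho)^{2}}
\le\frac{2\sqrt\rho}{(1+\rho)^{2}}\le0.65.
\]
So $m=yG^{\kappa}$ satisfies $(\log m)'\ge1$. Since
$1-\rho\le\frac2eG^{-2}$, we get
\[
-(G^{2-\kappa})'\le\frac{4c(\kappa-2)}{e\,m}\le
\frac{0.58}{m(0)}e^{-\tau}\le\frac{0.58}{0.6}\,G(\rho_{0})^{2-\kappa}
e^{-\tau}.
\]
Hence $G(\rho)$ stays bounded, the solution is global, and
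$y=mG^{-\kappa}\to\infty$. This is a contradiction.
\end{proof}

\section{Comparison Principle}

A \emph{profile} is a bounded, non-negative, non-zero symmetric decreasing
function on $\Z$. We write $\psi\preceq\chi$, and say that $\psi$ is
steeper than $\chi$, if
\[
\psi(k+1)\chi(k)\le\psi(k)\chi(k+1)\qquad\text{for all }k\ge0.
\]
For a positive profile set
\[
p_{k}=\log\frac{\psi(k)}{\psi(k+1)},\quad
Q_{k}=e^{p_{k-1}}+e^{-p_{k}}=2+\frac{\Delta\psi(k)}{\psi(k)},\quad
R_{k}=Q_{k+1}-Q_{k}.
\]
Note that $p_{-1}=-p_{0}$, and that $p_{k}'=-R_{k}$ under the heat flow. A
profile is \emph{regular} if it is a multiple of $\one$, or if it is
positive and $p_{k}-p_{k-1}$ is non-negative and nonincreasing in $k\ge0$.
Products, positive powers and non-zero limits of regular profiles are
regular.

\begin{lem}\label{regular}
(i) $P_{t}$ maps profiles to profiles and preserves $\preceq$.

(ii) If $\phi$ is regular, then $P_{t}\phi$ is regular, and
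$P_{s}\phi\preceq P_{t}\phi$ for $s\le t$.
\end{lem}

\begin{proof}
On even functions $P_{t}$ is a birth and death semigroup. The $2\times2$
minors of its kernel are non-negative \cite{KM}, which gives (i).

In (ii) we may assume, by approximation, that $\phi$ is positive and that
$p_{k}$ is bounded. The bound on $p_{k}$ is preserved by the heat flow. So
is log-concavity, because the heat kernel is log-concave. It remains to
show that $c_{k}=2p_{k}-p_{k-1}-p_{k+1}$ stays non-negative for $k\ge0$.
We have $c_{-1}=-c_{0}$ and
\[
c_{k}'=Q_{k+2}-3Q_{k+1}+3Q_{k}-Q_{k-1}.
\]
Suppose that $c_{k}=0$ and $c_{k\pm1}\ge0$. Then $p_{k\pm1}=p_{k}\pm d$
and $p_{k\pm2}\le p_{k}\pm2d$ for some $d\ge0$. Since $c_{k}'$ is
decreasing in $p_{k\pm2}$,
\[
c_{k}'\ge(e^{d}-1)^{3}e^{-2d}(e^{p_{k}}-e^{-p_{k}})\ge0.
\]
By Lipschitz continuity, $c_{k}'\ge-C(|c_{k}|+c_{k-1}^{-}+c_{k+1}^{-})$ in
general. Gronwall's lemma for $\sup_{k\ge0}c_{k}^{-}$ shows that
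$P_{t}\phi$ is regular. Finally, a regular profile has $R_{k}\ge0$ for
$k\ge0$, since
\[
e^{p_{k}}-e^{p_{k-1}}\ge p_{k}-p_{k-1}\ge p_{k+1}-p_{k}\ge
e^{-p_{k}}-e^{-p_{k+1}}.\qedhere
\]
\end{proof}

By \eqref{trotter}, $S^{a}$ preserves symmetric decreasing functions, the
order $\preceq$ and regularity. For a function $v$ on $\Z^{N}$, we write
$v\succeq\phi$ if this holds on every line parallel to a coordinate axis.
This is a family of linear inequalities, so $v\succeq\phi$ implies
$P_{t}v\succeq P_{t}\phi$.

\begin{lem}[Comparison principle]\label{compare}
Let $\phi$ be regular, and let $a,a^{\circ},h$ be controls on the same
interval. Let $v\ge0$ be bounded, non-zero and symmetric decreasing on
$\Z^{N}$, $N\ge1$. If $v\succeq\phi$ and $a\ge a^{\circ}$, then
\[
F_{v}(a+h)-F_{v}(a)\ge N\big(F_{\phi}(a^{\circ}+h)-F_{\phi}(a^{\circ})
\big).
\]
If $N=1$, $v\preceq\phi$ and $a\le a^{\circ}$, then the reverse inequality
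holds.
\end{lem}

\begin{proof}
We first prove an inequality on $\Z$. Let $\phi,\gamma$ be regular and let
$v,g$ be profiles, with $\gamma$ and $g$ summable. We claim that
\begin{equation}\label{static}
v\succeq\phi,\quad g\succeq\gamma\quad\Longrightarrow\quad
\frac{\langle g,\Delta v\rangle}{\langle g,v\rangle}\ge
\frac{\langle\gamma,\Delta\phi\rangle}{\langle\gamma,\phi\rangle},
\end{equation}
and that the same holds with all three inequalities reversed.

For $k\ge0$, let $m_{k}(v,g)$ be the harmonic mean of $\tanh(p_{k}(v)/2)$
and $\tanh(p_{k}(g)/2)$. Here $p_{k}=\infty$ if the profile vanishes at
$k+1$. With $\nu=vg$, one checks that
\[
(v(k)-v(k+1))(g(k)-g(k+1))=m_{k}(v,g)\,(\nu(k)-\nu(k+1)).
\]
Put $m_{k}=m_{k}(\phi,\gamma)\ge m_{k}(v,g)$ and $m_{-1}=-m_{0}$. Then
\[
-\langle g,\Delta v\rangle\le2\sum_{k\ge0}m_{k}(\nu(k)-\nu(k+1))
=\sum_{k\in\Z}(m_{|k|}-m_{|k|-1})\,\nu(k),
\]
with equality for $(v,g)=(\phi,\gamma)$. For a regular profile,
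$\tanh(p_{k}/2)$ is the value at $k+\frac12$ of a non-negative concave
function on $[0,\infty)$. The harmonic mean is concave and increasing, so
the same is true of $m_{k}$. Hence $m_{k}-m_{k-1}$ is nonincreasing in
$k\ge0$. Since $\nu\succeq\phi\gamma$, its average with respect to $\nu$
is at most its average with respect to $\phi\gamma$. This proves
\eqref{static}, and every step can be reversed.

Now consider the scheme \eqref{trotter}. Let $g_{n}=\one$ and
$g_{i-1}=v_{i-1}^{r-1}P_{t_{i}}g_{i}$. Then
$v_{n}(0)=\langle g_{i},v_{i}\rangle$ for every $i$, and
\[
\frac{\partial}{\partial t_{i}}\log v_{n}(0)=r^{n-i}\sum_{j=1}^{N}
\frac{\langle g_{i},\Delta_{j}v_{i}\rangle}{\langle g_{i},v_{i}\rangle}.
\]
Define $\phi_{i}$ and $\gamma_{i}$ on $\Z$ in the same way, from $\phi$
and times $t_{i}^{\circ}\le t_{i}$. By Lemma \ref{regular} and induction,
they are regular, $v_{i}\succeq\phi_{i}$ and $g_{i}\succeq\gamma_{i}$.
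Applying \eqref{static} on each line, we get
\[
\frac{\partial}{\partial t_{i}}\log v_{n}(0)\ge
N\frac{\partial}{\partial t_{i}^{\circ}}\log\phi_{n}(0).
\]
We integrate this along the controls $a+sh$ and $a^{\circ}+sh$,
$0\le s\le1$, and let $n\to\infty$. The reverse case is identical.
\end{proof}

\section{The one-dimensional problem}

Let $\mathcal{D}$ be the set of profiles with $\psi\le C\jk^{-\alpha}$ for
some $\alpha>\frac12$. For $\psi\in\mathcal{D}$ put
\[
\hat\psi=\frac{\psi}{\|\psi\|_{2}},\qquad
H(\psi)=-\sum\hat\psi^{2}\log\hat\psi^{2},\qquad
W_{a}(\psi)=a\,\E(\hat\psi)+\tfrac12H(\psi).
\]
We have $\hat\psi^{2}\le\jk^{-1}$, and therefore
\begin{equation}\label{tight}
\sum\hat\psi^{2}\log\jk\le H(\psi);\qquad\text{also}\quad
\hat\psi(0)\ge e^{-H(\psi)/2}.
\end{equation}
The flow \eqref{flow} preserves $\mathcal{D}$ by Fact (c), and
\begin{equation}\label{mass}
(\log\|\psi\|_{2})'=\log\|\psi\|_{2}-W_{a}(\psi).
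\end{equation}
If $a$ is constant, then
$W_{a}(\psi)'=-2\|\partial_{\tau}\hat\psi\|_{2}^{2}\le0$. With
\eqref{tight} and \eqref{mass}, this gives
\begin{equation}\label{lower}
F_{\psi}(a)\ge\log\|\psi\|_{2}-W_{a}(\psi)\qquad
\text{for constant }a\text{ on }[0,L].
\end{equation}

Let $\psi_{\tau}$ be the flow from $\one$ with a constant control $A>0$.
It is regular, $W_{A}(\psi_{\tau})\le2A$, and
$\psi_{\tau}\preceq\psi_{\tau+s}$ because $\one\preceq\psi_{s}$. By
\eqref{tight}, $\hat\psi_{\tau}$ converges in $\ell^{2}$ to a positive
regular profile $\phi_{A}$, which decays exponentially. Along \eqref{flow}
we have
\begin{equation}\label{pode}
p_{k}'=p_{k}-aR_{k}(p),\qquad
R_{k}(p)=2\sinh p_{k}-(e^{p_{k-1}}-1)-(1-e^{-p_{k+1}}).
\end{equation}
So $p^{*}=p(\phi_{A})$ satisfies $p_{k}^{*}=AR_{k}(p^{*})$, that is,
\[
A\Delta\phi_{A}+\phi_{A}\log\phi_{A}=-W_{A}(\phi_{A})\,\phi_{A}.
\]
By Lemma \ref{regular}, $\phi_{A'}\preceq\phi_{A}$ for $A'\le A$.

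\begin{lem}\label{ancient}
(i) Let $0<\underline a\le A$ and $k_{0}\ge1$. Let $\psi_{\tau}^{n}$,
$-n\le\tau\le0$, be profiles solving \eqref{flow} with controls in
$[\underline a,A]$, such that
$\psi_{\tau}^{n}(k_{0})\le\frac12\psi_{\tau}^{n}(0)$ for all $\tau$. Then
$\varliminf_{n}p_{k}(\psi_{0}^{n})\ge p_{k}(\phi_{A})$ for all $k\ge0$.

(ii) $\phi_{A}$ minimizes $W_{A}$ on $\mathcal{D}$.
\end{lem}

\begin{proof}
(i) By Lemma \ref{LY}(ii), $0\le p_{k}\le C(k+1)$ after one unit of time.
So every subsequence has a further subsequence converging to a solution
$p(\tau)$, $\tau\le0$, of \eqref{pode}. Its control lies in
$[\underline a,A]$, and $\sum_{0\le k<k_{0}}p_{k}\ge\log2$. Let
$\underline p_{k}=\inf_{\tau}p_{k}(\tau)$ for $k\ge0$. We have to show
that $\underline p\ge p^{*}$.

Fix $k$. A limit of time translates of $p$ is a solution
$\tilde p\ge\underline p$ of the same kind with
$\tilde p_{k}(0)=\underline p_{k}$. If $\tilde p_{k}(0)=0$, then by
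\eqref{pode} both $\tilde p_{k}$ and its neighbours vanish for all
$\tau\le0$. By induction $\tilde p\equiv0$, which is impossible. Since
$\tilde p_{k}$ is minimal at $\tau=0$, and $R_{k}$ is decreasing in the
neighbouring variables, we obtain
\[
0<\underline p_{k}\le AR_{k}(\underline p)\qquad(k\ge0).
\]

In particular $Q_{k}(\underline p)$ is increasing in $k$. If
$\underline p_{k}<\underline p_{k-1}$ for some $k\ge1$, then $R_{k}>0$
forces $\underline p_{k+1}<\underline p_{k}$, and so on. In that case
$Q_{k}>2\cosh\underline p_{k}>\lim_{j}Q_{j}$, a contradiction. So
$\underline p_{k}\ge\underline p_{0}$, $Q_{k}\ge k\underline p_{0}/A$, and
$\underline p_{k}\ge\log k-C$. The same lower bound holds for the concave
sequence $p^{*}$, which is therefore strictly increasing. Summing the
equations for $p^{*}$ gives $e^{p_{k}^{*}}\le C+(k+1)p_{k}^{*}/A$, so
$p_{k}^{*}\le(1+o(1))\log k$.

Suppose that $s=\inf_{k}\underline p_{k}/p_{k}^{*}<1$. By these bounds the
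infimum is attained at some $k$, and $s>0$. The function
$\zeta(y)=s(e^{y}-1)-(e^{sy}-1)$ decreases for $y<0$ and increases for
$y>0$, and $\zeta(y)>\zeta(-y)$ for $y>0$. Hence
\[
sR_{k}(p^{*})-R_{k}(sp^{*})=\zeta(p_{k}^{*})-\zeta(p_{k-1}^{*})
+\zeta(-p_{k+1}^{*})-\zeta(-p_{k}^{*})>0.
\]
This yields the contradiction
$sp_{k}^{*}\le AR_{k}(\underline p)\le AR_{k}(sp^{*})<sp_{k}^{*}$.

(ii) Run \eqref{flow} from $\psi\in\mathcal{D}$ with $a=A$. Since $W_{A}$
does not increase, \eqref{tight} shows that (i) applies. The flow from
$\one$ is steeper, so $p_{k}(\psi_{\tau})\to p_{k}^{*}$. By \eqref{tight},
$\hat\psi_{\tau}\to\phi_{A}$ in $\ell^{2}$, and Fatou's lemma gives
$W_{A}(\phi_{A})\le W_{A}(\psi)$.
\end{proof}

Next we bound $\kappa_{*}$ from above. This is the point where the lattice
does better than the continuum.

\begin{lem}\label{upper}
$\kappa_{*}\le\frac{10}{3}$.
\end{lem}

\begin{proof}
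We first show that for $v\in\mathcal{D}$ with $\|v\|_{2}=1$,
\begin{equation}\label{stam}
H(v)\ge1.3\quad\Longrightarrow\quad2H(v)+\log\E(v)\ge1.18.
\end{equation}
This is clear if $\E=\E(v)\ge\frac14$. Let $\E<\frac14$, and let $w$ be
the piecewise linear extension of $v$. Then $\int w'^{2}=\E$ and
$\int w^{2}=z\coloneqq1-\E/6$. Since
$2v(0)^{2}\le\sum_{k}|v(k+1)^{2}-v(k)^{2}|\le2\sqrt{\E}$, the second
derivative of $y^{2}\log y^{2}$ is at most $6+\log\E$ on the range of $w$.
The trapezoid rule gives
\[
-H(v)\le\int w^{2}\log w^{2}+\frac{\E}{12}(6+\log\E).
\]
Stam's inequality \cite{S} states that
$\int f^{2}\log f^{2}\le\frac12\log(\frac{2}{\pi e}\int f'^{2})$ if
$\int_{\mathbb{R}}f^{2}=1$. Applying it to $w/\sqrt z$, we find
\[
2H(v)+\log\E\ge z\log\frac{\pi e}{2z}-\E\ge
\frac{23}{24}\log\frac{12\pi e}{23}-\frac14>1.18.
\]

Let $\kappa=\frac{10}{3}$, $s=\frac53$ and $R=e^{0.13}$. The profiles with
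$\|\psi\|_{2}=1$ and $\|\psi\|_{s}\le R$ lie below $R\jk^{-3/5}$. So they
form a compact set in $\ell^{2}$, on which $H$ is continuous. Let $\phi$
minimize $\kappa\E e^{\kappa H/2}$ on this set, and denote the minimum by
$M^{\kappa}$. Testing with $\one$ gives $M^{\kappa}\le2\kappa$.

Let $\psi_{\tau}$ evolve by $Z^{a}$ from $M\phi$, with any control. For
$r\in\{s,2\}$ put $v=(\psi/\|\psi\|_{r})^{r/2}$. We use $1+\log y\le y$
and the Stroock-Varopoulos inequality
$(y-y')(y^{r-1}-y'^{r-1})\ge\frac{4(r-1)}{r^{2}}(y^{r/2}-y'^{r/2})^{2}$.
For $\tau>0$ they give
\[
(\log\|\psi\|_{r})'\le a\Big(\frac1\kappa\|\psi\|_{r}^{\kappa}
e^{-\kappa H(v)/r}-\frac{4(r-1)}{r^{2}}\E(v)\Big).
\]
Let $m=\max\{\|\psi\|_{2},\|\psi\|_{s}/R\}$. If the first term is the
larger one, then $\hat\psi$ belongs to the compact set above. So the
bracket for $r=2$ is at most $(m^{\kappa}-M^{\kappa})_{+}$. Otherwise take
$r=s$. Jensen's inequality gives
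$\|\psi\|_{s}/\|\psi\|_{2}\le e^{H(v)/10}$, so $H(v)\ge1.3$. Since
$\frac{24}{25}e^{1.18}>2R^{\kappa}$, the bracket is at most
$(m^{\kappa}-2\kappa)_{+}$ by \eqref{stam}. By Gronwall's lemma, $m\le M$
at all times.

Take the constant control $A=1/(\kappa\E(\phi))$. Then
$y=\log(\|\psi\|_{2}/M)$ satisfies $y(0)=0$ and
$y'=y+W_{A}(\phi)-W_{A}(\psi)$. As $W_{A}$ does not increase and $y\le0$,
it follows that $\psi_{\tau}\equiv M\phi$.

Finally let $a\ge A$ on $[0,L]$, and extend it by $A$ to a control
$\tilde a$ on $[0,L']$. We apply Lemma \ref{compare} with $N=1$,
$v=M\phi\succeq\one$, $h=\tilde a-A$, and the controls
$A\ge A\mathbf{1}_{[0,L]}$. This gives
\[
J_{\one}(a)-J_{\one}(A)\le e^{-L'}\log
\frac{Z^{\tilde a}(M\phi)(0)}{M\phi(0)}\le e^{-L'}\log\frac{1}{\phi(0)}.
\]
Letting $L'\to\infty$, we see that $A$ is $\kappa$-stable.
\end{proof}

In the rest of this section we fix $\kappa>\kappa'>\max\{\kappa_{*},2\}$
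and a $\kappa'$-stable constant $A$. We place a long interval with control
$A$ in front of a given control in \eqref{stable}. In the limit we get
\begin{equation}\label{stable2}
F_{\phi_{A}}(A)-F_{\phi_{A}}(a)\ge\frac{1}{\kappa'}\int_{0}^{L}e^{-\tau}
\log\frac aA\,d\tau\qquad(a\ge A).
\end{equation}
Take $a$ constant, use \eqref{lower}, and let $L\to\infty$ and then
$a\downarrow A$. This gives $A\,\E(\phi_{A})\ge1/\kappa'>1/\kappa$.
Consider
\[
\mu(a)=\min_{\mathcal{D}}W_{a}-\frac{1+\log a}{\kappa}.
\]
This function is continuous and tends to $+\infty$ as $a\to0$. Testing
with $\phi_{A}$ shows that $\mu(a)<\mu(A)$ for $a$ slightly less than $A$.
So its minimum on $(0,A]$ is attained at some $a_{1}<A$. From now on we
denote this minimum by $\log M$. The function
$W_{a}(\phi_{a_{1}})-(1+\log a)/\kappa$ also has a local minimum at
$a_{1}$. Hence
\begin{equation}\label{a1}
\E(\phi_{a_{1}})=\frac{1}{\kappa a_{1}},\qquad
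\log M-\frac12H(\phi_{a_{1}})=-\frac{\log a_{1}}{\kappa}.
\end{equation}
Define a continuous nondecreasing function $\pi\ge0$ by
\[
\pi(a)=\min_{[a,A]}\mu-\log M\quad(a\le A),\qquad
\pi(a)=\pi(A)+\Big(\frac{1}{\kappa'}-\frac1\kappa\Big)\log\frac aA\quad
(a\ge A).
\]
Note that $\pi(A)>0$. Let
$\tilde Z^{a}=\exp(\int_{I}e^{\tau_{1}-\tau}\pi(a)\,d\tau)\,Z^{a}\ge
Z^{a}$, and set
\[
\G_{0}=\{\text{profiles }\psi\preceq\phi_{A}\text{ with }\|\psi\|_{2}\le
M\},\qquad\G=\{\tilde Z^{a}\psi:\psi\in\G_{0},\ \inf a>0\}.
\]
Intervals of length zero are allowed, so that $\G_{0}\subset\G$. The set
$\G$ is invariant under every $\tilde Z^{a}$.

\begin{lem}\label{safe}
(i) There is $C$ such that $\psi\le C\jk^{-2/\kappa'}$ for all
$\psi\in\G$.

(ii) For $\underline a,\eta>0$ there is $T_{0}$ with the following
property. Let $\chi\in\mathcal{D}$ with $\|\chi\|_{2}\le M$, and let
$\underline a\le a\le A$ on an interval of length at least $T_{0}$. Then
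$Z^{a}\chi\le\psi+\eta\jk^{-1}$ for some $\psi\in\G_{0}$.
\end{lem}

\begin{proof}
Suppose that $a\le A$. Along $Z^{a}$ or $\tilde Z^{a}$, \eqref{mass} gives
\[
(\log\|\psi\|_{2})'\le\log\|\psi\|_{2}-\mu(a)+\pi(a)\le
\log(\|\psi\|_{2}/M).
\]
So the bound $\|\psi\|_{2}\le M$ is preserved.

(i) Let $\psi\in\G_{0}$ and let $a$ be arbitrary. By the reverse case of
Lemma \ref{compare} and by \eqref{stable2},
\[
F_{\psi}(a)-F_{\psi}(a\wedge A)\le F_{\phi_{A}}(a\vee A)-F_{\phi_{A}}(A)
\le-\frac{1}{\kappa'}\int_{0}^{L}e^{-\tau}\log_{+}\frac aA\,d\tau.
\]
This means that
$\tilde Z^{a}\psi(0)\le\tilde Z^{a\wedge A}\psi(0)\le M$. Thus $\G$ is
bounded by $M$.

Now let $\psi\in\G$ and $k\ge1$. Then $\psi\ge\psi(k)\chi$, where
$\chi(j)=(1-|j|/k)_{+}$. For the constant control $a=A+k^{2}$ we have
$\log\|\chi\|_{2}-W_{a}(\chi)\ge-C$. Since $\tilde Z^{a}\psi(0)\le M$ on
arbitrarily long intervals, \eqref{lower} gives
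\[
\log\psi(k)-C+\frac{1+\log a}{\kappa}+\pi(a)\le0.
\]
This is the required bound.

(ii) Suppose that the assertion fails for solutions $\chi_{\tau}^{n}$ on
$[0,T_{n}]$ with $T_{n}\to\infty$. We have
$\chi_{\tau}^{n}\le M\jk^{-1/2}$, and so $\chi_{\tau}^{n}\le C\jk^{-2}$
for $\tau\ge2$ by Fact (c). The failure then implies that
$\chi_{T_{n}}^{n}(0)\ge c>0$. Since $(\log\chi(0))'\le\log\chi(0)+C$, we
get $\chi_{\tau}^{n}(0)\ge\min\{c,e^{-C}\}$ for all $\tau$. So Lemma
\ref{ancient}(i) applies.

Let $\psi^{n}$ be the profile with $\psi^{n}(0)=\chi_{T_{n}}^{n}(0)$ and
$p_{k}(\psi^{n})=\max\{p_{k}(\chi_{T_{n}}^{n}),p_{k}(\phi_{A})\}$ for
$k\ge0$. Then $\psi^{n}\in\G_{0}$. The difference
$\chi_{T_{n}}^{n}-\psi^{n}$ is bounded by $C\jk^{-2}$ and tends to $0$
pointwise. This is a contradiction.
\end{proof}

\section{Proof for Theorem \ref{main}(i)}

In this section we consider an optimal control for a given solution. If no
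constant is stable, the comparison principle forces this control to be
larger than Corollary \ref{harnack} permits.

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Theorem \ref{liouville} and Lemma \ref{upper}, it suffices to exclude
the following situation. For a sequence $N\to\infty$ there are positive
symmetric decreasing solutions $U$ of \eqref{U} with $2<N\e\le\kappa$,
where $\kappa<\kappa_{*}<4$ is fixed.

Put $A_{N}=U(0)^{-\e}\ge\frac18$. The constants $T$ and
$\bar C\ge e^{2T+2}$ will be chosen independently of $N$. Let $T'$ be
given by Lemma \ref{track} with $x=0$. Among the controls on $[-T',0]$
with $A_{N}\le a\le\bar CA_{N}$ which maximize $Z^{a}U(0)$, choose one
with the largest integral. By Lemma \ref{track},
$(Z^{a}U(0))^{\e}\ge1/(2A_{N})$ for large $N$. So Corollary \ref{harnack}
gives
\begin{equation}\label{apriori}
\int_{-T'}^{0}e^{\tau}a\,d\tau\le2e^{7}A_{N}.
\end{equation}
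Let $v_{\tau}$ be the flow from $U$ with this control.

\emph{Step 1: a sliding argument.} Let $\phi$ be regular, and let $\bar b$
be a control on $[0,L]$ with $A\le\bar b\le\bar CA_{N}$. Let $b$ maximize
$J_{\phi}$ among the controls with $A\le b\le\bar b$. Suppose that
$a\ge A$ and $v_{\tau}\succeq\phi$ on $[\tau_{1},\tau_{2}]$. We claim that
for $0<l\le L$,
\begin{equation}\label{slide}
|\{b\ge A'\}\cap[L-l,L]|>0\quad\Longrightarrow\quad
a\ge A'\text{ a.e.\ on }[\tau_{1}+L,\tau_{2}-l].
\end{equation}
Translate $b$ to an interval $[s,s+L]\subset[\tau_{1},\tau_{2}]$. Apply
Lemma \ref{compare} on $[s,0]$, with $a^{\circ}=a\wedge b$ and
$h=(b-a)_{+}$ on $[s,s+L]$, and with $a^{\circ}=h=0$ afterwards. Since
$1/\e\ge N/\kappa$, we get
\[
J_{U}(a+h)-J_{U}(a)\ge N\big(J_{\phi}(b)-J_{\phi}(a\wedge b)\big)\ge0.
\]
The choice of $a$ forces $h=0$. So $a(s+\cdot)\ge b$ a.e.\ for every such
$s$, and \eqref{slide} follows from Fubini's theorem.

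\emph{Step 2: bounded levels.} Let $R\ge1$ and $A_{0}\in[\frac18,R]$.
Since $A_{0}$ is not $\kappa$-stable, there is a control $b_{0}\ge1$ on
some $[0,L]$ with $J_{\one}(A_{0}b_{0})>J_{\one}(A_{0})$. By continuity
there is $\eta>0$ such that $J_{\one}(Ab_{0})>J_{\one}(b)$ whenever
$|A-A_{0}|\le\eta$ and $A\le b\le A+\eta$. So \eqref{slide} applies with
$\phi=\one$, $\bar b=Ab_{0}$, $A'=A+\eta$ and $l=L$. By the compactness of
$[\frac18,R]$, a bounded number of such steps gives
\begin{equation}\label{step2}
a\ge\max\{R,A_{N}\}\quad\text{on }[-T+L_{0},-L_{0}].
\end{equation}
Here $L_{0}$ and the required size of $\bar C$ depend only on $R$ and
$\kappa$.

\emph{Step 3: large levels.} We find $R$ and $L_{1}$, depending only on
$\kappa$, such that for $A\ge R$,
\begin{equation}\label{step3}
a\ge A\text{ on }[\tau_{1},\tau_{2}]\quad\Longrightarrow\quad
a\ge3A\text{ on }[\tau_{1}+L_{1},\tau_{2}-1],
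\end{equation}
provided that $\bar CA_{N}/A$ exceeds a constant depending only on
$\kappa$.

Fix $\sigma_{0}\in(\frac\kappa2-1,1)$. In Lemma \ref{LY}(ii) we have
$D\le4/A$ after one unit of time, and then $(1/D)'\ge2Ae^{-2/A}-1/D$. So
for large $A$ we have $d(v_{\tau})\le1/(2\sigma_{0}A)$ from a bounded time
after $\tau_{1}$ until $\tau_{2}$. As $v_{\tau}$ is even in each variable,
this gives
\[
v_{\tau}\succeq\phi\coloneqq\exp\Big(-\frac{k^{2}}{4\sigma_{0}A}\Big),
\]
and $\phi$ is regular.

For a control $1\le b\le C$ on $[0,L]$, let
\[
\sigma'=b-\sigma,\quad\sigma(0)=\sigma_{0},\qquad
y'=y-\frac{b}{2\sigma},\quad y(0)=0.
\]
By Taylor's formula, $\exp(y-k^{2}/(4\sigma A))$ solves \eqref{flow} with
the control $Ab$, up to an error $O(1/A)$ in $\ell^{\infty}$. Put
$z=b/\sigma$, so that $(\log\sigma)'=z-1$. Up to terms independent of $b$,
and uniformly in $b$ as $A\to\infty$, we find
\begin{align*}
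J_{\phi}(Ab)&=\int_{0}^{L}e^{-\tau}\Big(\frac{\log b}{\kappa}-\frac z2
\Big)d\tau+o(1)\\
&=\frac1\kappa\int_{0}^{L}e^{-\tau}\Big(\log z-\Big(\frac\kappa2-1+
e^{\tau-L}\Big)z\Big)d\tau+o(1).
\end{align*}
The last integral is maximal only for
$z^{*}=(\frac\kappa2-1+e^{\tau-L})^{-1}$. Let $b^{*}=z^{*}\sigma^{*}$ be
the corresponding control. We have $z^{*}\ge\frac12$ everywhere, and
$z^{*}\ge1/\sigma_{0}>1$ outside a final interval of bounded length. So
$\sigma^{*}$ grows exponentially up to that interval. Hence we can fix $L$
such that $b^{*}\ge1$ on $[0,L]$ and $b^{*}\ge4$ on $[L-1,L]$.

Take $\bar b=Ab^{*}$ in Step 1. As $A\to\infty$, the maximizers divided by
$A$ converge in the $w^{*}$ sense to $b^{*}$. For large $A$ they therefore
exceed $3A$ on a subset of $[L-1,L]$ of positive measure. Now
\eqref{slide} gives \eqref{step3}.

\emph{Step 4.} We start from \eqref{step2} and apply \eqref{step3} $n$
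times, with $T$ and $\bar C$ large in terms of $n$. We obtain
$a\ge3^{n}A_{N}$ on $[-L_{0}-n-1,-L_{0}-n]$. This contradicts
\eqref{apriori} as soon as $(3/e)^{n}>2e^{8+L_{0}}$.
\end{proof}

\section{Proof for Theorem \ref{main}(ii)}

We first show that a bound in $\ell^{2}$ gives a pointwise bound by
product functions. Let $\mathcal{C}$ be the cone of non-negative symmetric
decreasing functions on $\Z^{N}$ which are invariant under permutations of
the coordinates.

\begin{lem}\label{types}
Let $M,\theta>0$ and $N\to\infty$. If $V\in\mathcal{C}$ and
$\|V\|_{2}\le e^{o(N)}M^{N}$, then for large $N$,
\[
V\le\sum_{\chi}\big(e^{\theta}\chi+\theta\jk^{-1/2}\big)^{\otimes}.
\]
The sum is over $N^{O(1)}$ finitely supported profiles $\chi$ with
$\|\chi\|_{2}=M$.
\end{lem}

\begin{proof}
Fix a large $k_{0}$. For $x\in\Z^{N}$, call $x_{j}$ far if $|x_{j}|>k_{0}$
and near otherwise. Let $m$ and $n=N-m$ be the numbers of far and near
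coordinates. We only need the lemma when $V\ge e^{-CN}$ on its support,
\emph{and we assume this}. Since
$V(x)^{2}\prod_{j}\langle x_{j}\rangle\le\|V\|_{2}^{2}$, we then have
$m\le C'N/\log k_{0}$ on the support of $V$.

Let $\nu$ be the symmetrized empirical measure of the near coordinates.
Consider the even probability measures on $[-k_{0},k_{0}]\cap\Z$ under
which $|k|$ is stochastically at most what it is under $\nu$. Let
$\nu^{*}$ be the one with the largest entropy $H^{*}$. Moving mass inwards
shows that $\nu^{*}$ is symmetric decreasing. Varying $\nu^{*}$ towards
$\nu$ gives $\sum\nu\log\nu^{*}\ge-H^{*}$.

Round the distribution function of $|k|$ under $\nu^{*}$ upwards to
multiples of $1/n$. By Stirling's formula, there are $e^{nH^{*}-o(N)}$
sequences of length $n$ whose absolute values have this distribution. Each
of them is dominated in absolute value by a permutation of the near
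coordinates of $x$. With $\chi=M\sqrt{\nu^{*}}$ we obtain
\[
V(x)\le\|V\|_{2}\,e^{-nH^{*}/2+o(N)}\prod_{\rm far}\langle
x_{j}\rangle^{-1/2}\le e^{o(N)}M^{m}\prod_{\rm near}\chi(x_{j})
\prod_{\rm far}\langle x_{j}\rangle^{-1/2}.
\]
If $k_{0}$ is large, then $e^{o(N)}M^{m}\le e^{\theta n}\theta^{m}$. There
are only $N^{O(1)}$ possible measures $\nu$.
\end{proof}

\begin{rem*}
The lower bound $V\ge e^{-CN}$ on the support of $V$ is to be read as part
of the hypothesis of Lemma \ref{types}.
\end{rem*}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $N\to\infty$ and $N\e\to\kappa$, where
$\max\{\kappa_{*},2\}<\kappa\le4$. We construct a solution for large $N$.
By Theorem \ref{liouville}, this shows that $\kappa_{*}\ge2.1$, and (ii)
then follows by a subsequence argument.

We use the notation of Lemma \ref{safe}. For controls with fixed positive
bounds on intervals of bounded length, we have
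$Z^{a}(\psi^{\otimes})=e^{o(N)}(Z^{a}\psi)^{\otimes}$. Fix
$\frac2\kappa<\alpha_{0}<\alpha<\frac{2}{\kappa'}$, so that
$\alpha_{0},\alpha\in(\frac12,1)$. Put $\omega_{0}=\jk^{-\alpha_{0}}$ and
$\omega=\jk^{-\alpha}$.

\emph{Step 1: a small supersolution.} We have
$\|P_{t}\omega_{0}\|_{\infty}\le C(1+t)^{-\alpha_{0}/2}$, and
$\|P_{t}\omega_{0}\|_{2}$ also decays like a power of $t$. So there is
$\gamma>0$ such that $(1+t)^{2\gamma+1/\kappa}\|P_{t}\omega_{0}\|_{\infty}$
and $(1+t)^{2\gamma}\|P_{t}\omega_{0}\|_{2}$ are bounded. For a small
$c>0$, define
\[
f_{t}=\big(c(1+t)^{\gamma}P_{t}\omega_{0}\big)^{\otimes},\qquad
B=\int_{0}^{\infty}f_{t}\,dt\in\ell^{2}\cap\mathcal{C}.
\]
Then $-\Delta B=f_{0}+\gamma N\int_{0}^{\infty}\frac{f_{t}}{1+t}\,dt$.
Jensen's inequality for the measure $(1+t)^{-2}dt$ gives
\[
B^{1+\e}\le\int_{0}^{\infty}f_{t}^{1+\e}(1+t)^{2\e}\,dt\le
(Cc)^{2}\int_{0}^{\infty}\frac{f_{t}}{1+t}\,dt.
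\]
Hence, if $c$ is small,
\begin{equation}\label{B}
-\Delta B\ge f_{0}+\e^{-1}e^{N\e}B^{1+\e}.
\end{equation}
In particular $f_{0}\le2NB$, and $e^{N}B$ is a supersolution. By Facts (a)
and (d),
\begin{equation}\label{ZB}
Z^{a}B\le e^{-N}B\qquad\text{on intervals of length at least }1.
\end{equation}

\emph{Step 2: the obstacle.} By Lemma \ref{safe}(i), there is $C_{1}\ge1$
with $e\psi+\omega\le\frac12C_{1}\omega$ for all $\psi\in\G$. Since
$\alpha_{0}<\alpha$, we can fix $\ell\in(0,1)$ such that for large $N$,
\begin{equation}\label{ell}
\min\{(C_{1}\omega)^{\otimes},\ell^{1/\e}\}\le e^{-N}f_{0}.
\end{equation}
Fix $\underline a\in(0,A)$ with
$((C_{1}\omega)^{\otimes}+B)^{\e}\le1/\underline a$, and put
\[
\bar a=2\max\{A,e^{2}/\ell\},\qquad
c_{0}=\frac12\int_{0}^{1}\pi(Ae^{-2s})\,ds>0,\qquad
\delta=\min\{1,c_{0}/9\}.
\]
Let $\underline a\le a\le\bar a$ on an interval of length between $1$ and
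$2$. By Facts (b) and (c),
$Z^{a}(\psi+\eta\omega)\le e^{\delta/4}Z^{a}\psi+C\eta^{2}\omega$ for
$\eta\le1$. So we can fix $\eta\in(0,1)$ such that
\begin{equation}\label{pert}
Z^{a}(\psi+\eta\omega)\le e^{\delta/4}Z^{a}\psi+\tfrac\eta4\omega
\end{equation}
for all such controls and all bounded $\psi\ge0$.

Since $\alpha<2/\kappa'$, Lemma \ref{safe}(i) gives finitely many
$\psi_{i}\in\G$ such that every $\psi\in\G$ lies below some
$\psi_{i}+\frac\eta8\omega$. We include $M\phi_{a_{1}}\in\G_{0}$ among
them. Set
\[
\Psi=\sum_{i}(e^{\delta}\psi_{i}+\eta\omega)^{\otimes}\le
(C_{1}\omega)^{\otimes},\qquad\beta=\Psi+B.
\]
Then
\begin{equation}\label{margin}
(e^{\delta/2}\psi+\tfrac\eta4\omega)^{\otimes}\le e^{-\delta N/2}\Psi
\qquad\text{for all }\psi\in\G.
\end{equation}
The ratios of $\Psi$ at neighbouring vertices are at most $2C_{1}/\eta$.
By \eqref{B} and \eqref{ell},
\begin{equation}\label{strict}
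\Delta\beta+\e^{-1}\beta^{1+\e}\le CN\Psi-f_{0}<0\qquad
\text{where }\Psi^{\e}<\ell.
\end{equation}

\emph{Step 3: minimization.} Let
$U_{0}=e^{\theta_{N}N}(M\phi_{a_{1}})^{\otimes}\le\beta$ with
$\theta_{N}\downarrow0$, and let $m_{0}=\sum U_{0}^{q}$. Then
$m_{0}\le e^{o(N)}M^{2N}$. By \eqref{a1} and Jensen's inequality,
\[
\E(U_{0})=\frac{N}{\kappa a_{1}}\|U_{0}\|_{2}^{2},\qquad
m_{0}\ge e^{N\e\theta_{N}}a_{1}^{-N\e/\kappa}\|U_{0}\|_{2}^{2}.
\]
If $\theta_{N}\to0$ slowly enough, then $\E(U_{0})<\frac{2}{q\e}m_{0}$.

Choose $\Phi\in C^{1}$ with $0\le\Phi'\le1$, such that $\Phi(m)=m$ for
$m\le m_{0}$ and $\Phi'(m)=0$ for $m\ge2m_{0}$. Let $U$ minimize
\[
\E(U)-\frac{2}{q\e}\Phi\Big(\sum U^{q}\Big)
\]
on the set $\{U\in\mathcal{C}:U\le\beta\}$, which is convex and compact in
$\ell^{2}$. The minimum is negative, so $U\not\equiv0$. Put
$\lambda=\Phi'(\sum U^{q})$ and
\[
Y=\Delta U+\frac\lambda\e U^{1+\e},\qquad
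\tilde U=\min\Big\{\beta,\,U+\frac{Y}{4N}\Big\}.
\]
The operator $1+\frac{1}{4N}\Delta$ preserves $\mathcal{C}$, so $\tilde U$
belongs to the same convex set. Minimality gives
$\langle Y,\tilde U-U\rangle\le0$. On the other hand,
$Y(\tilde U-U)\ge4N(\tilde U-U)^{2}$ at every vertex. Hence $\tilde U=U$.
This means that $Y\ge0$, with equality where $U<\beta$.

In particular $U$ is a subsolution of \eqref{U}. A non-negative
subharmonic function in $\ell^{2}$ vanishes, so $\lambda>0$ and
$\sum U^{q}\le2m_{0}$. If $U<\beta$ everywhere, then
$(\lambda/\e)^{1/\e}U$ solves \eqref{LE}, and it is positive by the
maximum principle.

\emph{Step 4: the obstacle is not touched.} Suppose that $U(x)=\beta(x)$.
By \eqref{strict}, $U(x)^{\e}\ge\ell$. Let $T_{0}\ge1$ be given by Lemma
\ref{safe}(ii) for $\underline a$ and $\eta/4$. Let $a\ge\underline a$ be
the control on $[-T',0]$ given by Lemma \ref{track} with $T=T_{0}+1$.
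There are two cases.

\emph{Case 1: $a>A$ on a step whose left endpoint is at most $-1$.} Let
$\tau_{1}$ be the largest such endpoint. By \eqref{reg},
\[
(1-o(1))Ae^{-2(\tau-\tau_{1})}\le a(\tau)\le\bar a\qquad
\text{on }[\tau_{1},0].
\]
Divide $[\tau_{1},0]$ into intervals of length between $1$ and $2$. On the
first one we have $Z^{a}\le e^{-c_{0}}\tilde Z^{a}$. By \eqref{pert} and
the choice of $\delta$, it maps $e^{\delta}\psi_{i}+\eta\omega$ below
$e^{-\delta}\psi+\frac\eta4\omega$ for some $\psi\in\G$. By \eqref{pert},
the later intervals preserve bounds of this form. We now use
\eqref{tracking} at $\tau_{1}$, the bound $U\le\Psi+B$, Fact (b),
\eqref{ZB} and \eqref{margin}. They give
\begin{equation}\label{final}
U(x)\le e^{o(N)}\max\{e^{-\delta N/2}\Psi(x),\,e^{-N}B(x)\}<\beta(x).
\end{equation}

\emph{Case 2: there is no such step.} Then $a\le A$ on $[-T',-1]$. Let
$V=U\mathbf{1}_{\{U^{\e}\ge\ell\}}\in\mathcal{C}$. We have
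$V\ge\ell^{1/\e}$ on its support and $\|V\|_{2}^{2}\le2m_{0}/\ell$. So
Lemma \ref{types} applies to $V$. By \eqref{ell}, $U\le V+2B$.

Choose $\theta$ small in terms of $T,\delta$ and $\eta$. By Facts (b), (c)
and Lemma \ref{safe}(ii), on the interval $[-T',-1]$ we have
\[
Z^{a}\big(e^{\theta}\chi+\theta\jk^{-1/2}\big)\le
e^{\delta/20}Z^{a}\chi+\tfrac\eta2\omega\le e^{\delta/20}\psi+\eta\omega
\]
for some $\psi\in\G_{0}$. By \eqref{pert}, the flow on $[-1,0]$ maps this
below $e^{\delta/2}\psi'+\frac\eta4\omega$ for some $\psi'\in\G$. Using
\eqref{tracking} at $-T'$, we again obtain \eqref{final}.

Both cases contradict $U(x)=\beta(x)$. This proves the theorem.
\end{proof}

Finally, we prove Corollary \ref{uniform}.

\begin{proof}[Proof of Corollary \ref{uniform}]
For $q\ge2^{*}$, positive solutions exist by \cite{HL,HJ}. If $N$ is
large, Theorem \ref{main}(ii) covers the range
$2^{*}-\frac{1}{2N}\le q<2^{*}$. In each of the finitely many remaining
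dimensions, \cite[Theorem 1.1]{GN} covers an interval
$2^{*}-\e_{N}\le q<2^{*}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} A. Auffinger and W.-K. Chen, \emph{The Legendre structure of
the Parisi formula}, arXiv:1510.03414.

\bibitem{CHZ} H. Chen, B. Hua and F. Zhou, \emph{On positive solutions of
Lane-Emden equations on the integer lattice graphs}, arXiv:2510.08947.

\bibitem{DKZ} D. Dier, M. Kassmann and R. Zacher, \emph{Discrete versions
of the Li-Yau gradient estimate}, arXiv:1701.04807.

\bibitem{EMN} R. S. Ellis, J. L. Monroe and C. M. Newman, \emph{The GHS
and other correlation inequalities for a class of even ferromagnets},
Comm. Math. Phys. 46 (1976), 167--182.

\bibitem{GN} N. Garay and J. Novoa, \emph{Failure of the subcritical
Liouville property for the Lane-Emden equation on $\Z^{d}$},
arXiv:2612.03397.

\bibitem{GH} J. G\"artner and F. den Hollander, \emph{Correlation
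structure of intermittency in the parabolic Anderson model}, Probab.
Theory Related Fields 114 (1999), 1--54.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of
positive solutions of nonlinear elliptic equations}, Comm. Pure Appl.
Math. 34 (1981), 525--598.

\bibitem{GHS} Q. Gu, X. Huang and Y. Sun, \emph{Semi-linear elliptic
inequalities on weighted graphs}, Calc. Var. Partial Differential
Equations 62 (2023), article 42.

\bibitem{Gu} W. Guan, \emph{A quantitative Liouville theorem beyond the
Serrin exponent for the discrete Lane-Emden equation on $\Z^{d}$},
arXiv:2612.19922.

\bibitem{HJ} Z. He and C. Ji, \emph{Singular limit of lattice graphs and
its application to critical Lane-Emden equations on lattice graphs},
arXiv:2606.03150.

\bibitem{HL} B. Hua and R. Li, \emph{The existence of extremal functions
for discrete Sobolev inequalities on lattice graphs}, J. Differential
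Equations 305 (2021), 224--241.

\bibitem{KM} S. Karlin and J. McGregor, \emph{Coincidence probabilities},
Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{P} D. Panchenko, \emph{A question about Parisi functional},
arXiv:math/0412463.

\bibitem{S} A. J. Stam, \emph{Some inequalities satisfied by the
quantities of information of Fisher and Shannon}, Information and Control
2 (1959), 101--112.
\end{thebibliography}
\end{document}
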